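\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\let\P\relax
\DeclareMathOperator{\P}{\mathbb{P}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\TV}{TV}
\newcommand{\kl}[2]{\operatorname{KL}(#1\parallel#2)}
\newcommand{\cs}[2]{\chi^2(#1\parallel#2)}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
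\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\z}{\bm{z}}
\newcommand{\tz}{\tilde{\bm{z}}}
\newcommand{\bs}{\bar{\sigma}}
\newcommand{\ba}{\bar{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}

\begin{document}
\title{A short proof of the phase transitions in latent space graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the latent space graph of Liu and R\'acz. Its $n$ vertices carry
independent Gaussian vectors in $\RR^d$, and each edge probability is a smooth
increasing function of an inner product, flattened by a noise parameter~$r$.
They showed that this graph cannot be told from an \ER{} graph when
$r^4d\gg n^3$ and, under further conditions, that it can when $r^6d\ll n^3$.
We give a short proof of both statements.
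A Gaussian covariance identity splits the centered common-neighbor kernel into a
rank-one term and a term that has the sign of the inner product.
The sizes of these terms give impossibility.
The sign gives detection, with no division into parameter regimes, once signed
two-edge paths are added to the signed triangle count.
Chebyshev's inequality is the only concentration inequality used, and two
hypotheses of the original theorem turn out to be unnecessary.
\end{abstract}

\section{Introduction}\label{se:intro}

Latent space graphs explain the dependence between the edges of a network by
hidden features of its vertices~\cite{HRH}.
In an inner product model, the vertices $i\in[n]\coloneqq\{1,\dots,n\}$ receive
independent random vectors $\x_i\in\RR^d$. Given these vectors, the edge
indicators $a_{i,j}=a_{j,i}$ are independent, with
\[
\P(a_{i,j}=1\mid\x_1,\dots,\x_n)=\sigma(\inner{\x_i}{\x_j})
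\]
for a \emph{connection function} $\sigma\colon\RR\to[0,1]$.
Raising the dimension and flattening $\sigma$ both make the vectors harder to
notice. Liu and R\'acz~\cite{LR} quantified how these two effects combine.
The purpose of this paper is to prove their theorem by a much shorter argument.

\subsection{The connection function and the model}

We work in the setting of~\cite{LR}, where $\x_i\sim\cN(\bm0,\bm I_d)$.
Fix $p\in(0,1)$ and a distribution function $F$ with mean zero, variance one,
and density $f$. Two conditions on $f$ will appear:
\begin{gather}
f(t)>0\quad\text{for all }t\in\RR,\tag{A0}\label{eq:A0}\\
f\in C^1(\RR)\quad\text{and}\quad
\alpha\coloneqq\sup_t\abs{f'(t)}<\infty.\tag{A1}\label{eq:A1}
\end{gather}
For $r\ge1$, the graph $\cG(n,p,d,r)$ has connection function
\[
\sigma(t)\coloneqq F\Bigl(\frac{t-\mu}{r\sqrt d}\Bigr),
\qquad\text{where $\mu$ is chosen so that }
\E[\sigma(\inner{\x_1}{\x_2})]=p.
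\]
We compare it in total variation with the \ER{} graph $\cG(n,p)$.

\subsection{Main result}

The following statement contains \cite[Theorem~1.1]{LR}.

\begin{theorem}\label{th:main}
Fix $p\in(0,1)$ and $F$, and let $r\ge1$.
\begin{enumerate}[label=(\alph*)]
\item Under \eqref{eq:A1},
\[
\TV(\cG(n,p,d,r),\cG(n,p))\le\frac{4\alpha}{p(1-p)}\sqrt{\frac{n^3}{r^4d}}.
\]
In particular, the distance tends to $0$ if $n^3/(r^4d)\to0$.
\item Under \eqref{eq:A0} and \eqref{eq:A1}, there is a constant $C$, depending
only on $p$ and $F$, such that
\[
\TV(\cG(n,p,d,r),\cG(n,p))\ge1-C\Bigl(\frac{r^6d}{n^3}+\frac{r^2}{n}\Bigr).
\]
In particular, the distance tends to $1$ if $n^3/(r^6d)\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
In~\cite{LR}, part~(b) has two more hypotheses: that $f''$ exists and is
integrable against every Gaussian law (their condition (A2)), and that
$d/\log^2d\gg r^6$ or $r/\log^2r\gg d^{1/6}$.
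We need neither. We do not address the gap between the exponents $4$ and $6$.
\end{remark}

\begin{remark}
Most of the original proof is spent on the mean of a signed triangle. That mean
is approximated in one way for large $r$, using hypercontractivity, and in
another for large $d$, using spherical, chi-squared, and Gaussian tail bounds
\cite[Sections~4.1 and~4.2]{LR}.
We do not approximate it. We write it exactly as the mean of a nonnegative
random variable plus two errors. Each error is at most the mean of a signed
\emph{cherry} (a path with two edges), so adding the three cherries of a triangle
to the statistic outweighs both. This is Lemma~\ref{lm:mean}.
In part~(a), a comparison with the moments of $\inner{\x_1}{\x_2}$ replaces the
Poincar\'e inequality, the logarithmic Sobolev inequality, and Herbst's argument.
\end{remark}

\subsection{Related work}

Devroye, Gy\"orgy, Lugosi, and Udina~\cite{DGLU} showed that random geometric
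graphs approach \ER{} graphs as the dimension grows.
Bubeck, Ding, Eldan, and R\'acz~\cite{BDER} located the transition for dense
graphs at $d\asymp n^3$ and introduced signed triangles.
Liu and R\'acz then added noise, first through step
functions~\cite{LRnoisy} and later through the smooth functions studied
here~\cite{LR}.

For latent points on the sphere, Mao, Wu, and Xu~\cite{MWX} found sharp
thresholds for several classes of infinitely differentiable kernels, and Huang
and Li~\cite{HL} treated fixed kernels with a cusp or a vanishing derivative at
the origin. Both papers analyze signed cycles through the spectrum of the kernel
and prove impossibility by studying the posterior of the latent points.
Their hypotheses do not cover Theorem~\ref{th:main}. One difference is that
signed cherries have mean zero on the sphere, but in general not in Gaussian
space.

Several of our ingredients are borrowed.
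The reduction \eqref{eq:chain}--\eqref{eq:second} is that of
\cite[Section~3]{LR}, which builds on Brennan, Bresler, and Nagaraj~\cite{BBN};
we include its proof. Expanding the resulting bound in moments is also known;
see~\cite{BB,HL}.
Our variance estimate follows the pattern of \cite{BDER} and
\cite[Section~4.3]{LR}.
The covariance identity is classical; see Bobkov, G\"otze, and
Houdr\'e~\cite{BGH}.
Cherry and triangle frequencies were used together to test against \ER{} graphs
by Gao and Lafferty~\cite{GL}, and it is a familiar idea that geometric graphs
have extra triangles because nearby points share more neighbors.
What we add is the way the identity is used in Lemmas~\ref{lm:gamma}
and~\ref{lm:mean}.

\subsection{Organization}

Section~\ref{se:pre} collects standard facts and proves the lemma shared by both
halves of the theorem. Part~(a) is proved in Section~\ref{se:imp} and part~(b) in
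Section~\ref{se:pos}.

\section{Notations and preliminaries}\label{se:pre}

We assume \eqref{eq:A1} from now on. The letters $\x,\y,\z$ stand for independent
standard normal vectors in $\RR^d$, and a subscript on $\E$ lists the variables
being averaged. We write $\norm{\cdot}$ for the Euclidean norm and
$\norm{\cdot}_m$ for the $L^m$ norm of a random variable. Set
\[
Z\coloneqq\inner{\x}{\y},\qquad
\bs\coloneqq\sigma-p,\qquad
q\coloneqq p(1-p),\qquad
\beta\coloneqq\frac{\alpha}{r^2d},\qquad
\eps\coloneqq\beta\sqrt d=\frac{\alpha}{r^2\sqrt d}.
\]

For laws $\cP,\cQ$ on a finite set with likelihood ratio $L=d\cP/d\cQ$, let
$\kl{\cP}{\cQ}=\E_{\cQ}[L\log L]$ and $\cs{\cP}{\cQ}=\E_{\cQ}[L^2]-1$.
We use the chain rule for KL, its convexity in $\cP$, and Pinsker's inequality
$2\TV^2\le\operatorname{KL}$ (see~\cite{CT}), as well as the bound
$\operatorname{KL}\le\chi^2$, which follows from $\log L\le L-1$.

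Integrating $f(t+u)\ge f(t)-\alpha\abs{u}$ over $\abs{u}\le f(t)/\alpha$ gives
$1\ge f(t)^2/\alpha$. Therefore
\begin{equation}\label{eq:der}
0\le\sigma'\le\sqrt\beta\qquad\text{and}\qquad\abs{\sigma''}\le\beta.
\end{equation}
The variable $Z$ has the law of $\norm{\x}\xi$, with $\xi\sim\cN(0,1)$
independent of $\x$. For an integer $m\ge2$, Jensen's inequality gives
$\E[\norm{\x}^m]\le d^{m/2}\E[\abs{\xi}^m]$, and $\E[\abs{\xi}^m]\le(m-1)!!$.
Hence
\begin{equation}\label{eq:Z}
\E[Z^2]=d,\qquad\E[Z^4]\le9d^2,\qquad\E[\abs{Z}^m]\le m!\,d^{m/2}.
\end{equation}

\begin{proposition}[Gaussian covariance identity, see~\cite{BGH}]\label{pp:cov}
There is a coupling $(\z,\tz)$ of two standard normal vectors such that, for all
$C^1$ functions $\varphi,\psi\colon\RR^d\to\RR$ with bounded gradients,
\[
\Cov(\varphi(\z),\psi(\z))=\E[\inner{\nabla\varphi(\z)}{\nabla\psi(\tz)}].
\]
\end{proposition}

\begin{proof}
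Let $\z'$ be an independent copy of $\z$ and put
$\z_\theta=\z\cos\theta+\z'\sin\theta$. The vector $\z_\theta$ and its derivative
$\dot{\z}_\theta$ are independent standard normal vectors, and
$\z=\z_\theta\cos\theta-\dot{\z}_\theta\sin\theta$.
Gaussian integration by parts in $\dot{\z}_\theta$ gives
\[
\frac{d}{d\theta}\E[\varphi(\z)\psi(\z_\theta)]
=\E[\varphi(\z)\inner{\dot{\z}_\theta}{\nabla\psi(\z_\theta)}]
=-\sin\theta\,\E[\inner{\nabla\varphi(\z)}{\nabla\psi(\z_\theta)}].
\]
Integrate over $[0,\pi/2]$, and take $\tz=\z_\Theta$ for an independent angle
$\Theta$ with density $\sin\theta$ on this interval.
\end{proof}

The centered degree function and the centered common-neighbor kernel are
\[
h(\x)\coloneqq\E_{\z}[\bs(\inner{\x}{\z})]
\qquad\text{and}\qquad
\gamma(\x,\y)\coloneqq\E_{\z}[\bs(\inner{\x}{\z})\,\bs(\inner{\y}{\z})].
\]
We have $\abs{h}\le1$, and $\E[h(\x)]=0$ by the choice of $\mu$.
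Averaging over $\x$ and $\y$ before $\z$ shows that the mean of a signed cherry
is
\begin{equation}\label{eq:nu}
\nu\coloneqq\E[\gamma(\x,\y)]=\E[h(\z)^2]\ge0.
\end{equation}
Below, the pair $(\z,\tz)$ is taken independent of $(\x,\y)$.

\begin{lemma}\label{lm:gamma}
Let $w(\x,\y)\coloneqq
\E_{\z,\tz}[\sigma'(\inner{\x}{\z})\,\sigma'(\inner{\y}{\tz})]$. Then
\begin{equation}\label{eq:split}
\gamma(\x,\y)=h(\x)h(\y)+Z\,w(\x,\y).
\end{equation}
Moreover, for every $m\ge1$,
\begin{equation}\label{eq:norms}
\norm{h(\x)}_m\le\beta\norm{Z}_m
\qquad\text{and}\qquad
\norm{\gamma(\x,\y)}_m\le2\beta\norm{Z}_m.
\end{equation}
In particular, $\nu\le\eps^2$.
\end{lemma}

\begin{proof}
For fixed $\x$ and $\y$, identity \eqref{eq:split} is Proposition~\ref{pp:cov}
with $\varphi=\bs(\inner{\x}{\cdot})$ and $\psi=\bs(\inner{\y}{\cdot})$.

Keep $\x,\y$ fixed, say with $\norm{\x}\ge\norm{\y}$, and take independent
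$U\sim\cN(0,\norm{\y}^2)$ and $V\sim\cN(0,\norm{\x}^2-\norm{\y}^2)$.
By Taylor's theorem and \eqref{eq:der},
\[
\abs{h(\x)-h(\y)}
=\bigl\lvert\E[\sigma(U+V)-\sigma(U)-\sigma'(U)V]\bigr\rvert
\le\frac\beta2\E[V^2]
=\beta\,\Bigl\lvert\Bigl\langle
\frac{\x+\y}{\sqrt2},\frac{\x-\y}{\sqrt2}\Bigr\rangle\Bigr\rvert.
\]
The resulting inequality is symmetric in $\x$ and $\y$. When these vectors are
random, the last inner product has the law of $Z$. Since $\E[h(\y)]=0$, Jensen's
inequality gives
$\norm{h(\x)}_m\le\norm{h(\x)-h(\y)}_m\le\beta\norm{Z}_m$.
Finally, $0\le w\le\beta$ by \eqref{eq:der}, so \eqref{eq:split} yields
$\abs{\gamma(\x,\y)}\le\abs{h(\x)}+\beta\abs{Z}$, and the second bound follows.
\end{proof}

\section{Impossibility of detecting geometry}\label{se:imp}

We prove Theorem~\ref{th:main}(a) by revealing the vertices one at a time, as
in~\cite{LR}.
Let $\cP_k$ be the conditional law of the row $(a_{1,k+1},\dots,a_{k,k+1})$ given
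$\x_1,\dots,\x_k$, and let $\cQ_k=\mathrm{Bernoulli}(p)^{\otimes k}$.
Given these vectors, the row is independent of the subgraph $G_k$ induced on
$[k]$. Its conditional law given $G_k$ is therefore the mixture
$\E[\cP_k\mid G_k]$. The chain rule, convexity, and
$\operatorname{KL}\le\chi^2$ give
\begin{equation}\label{eq:chain}
\kl{\cG(n,p,d,r)}{\cG(n,p)}
=\sum_{k=1}^{n-1}\E\bigl[\kl{\E[\cP_k\mid G_k]}{\cQ_k}\bigr]
\le\sum_{k=1}^{n-1}\E[\cs{\cP_k}{\cQ_k}].
\end{equation}
For $\bm b\in\{0,1\}^k$, averaging over the position $\x$ of vertex $k+1$ gives
\[
\frac{d\cP_k}{d\cQ_k}(\bm b)
=\E_{\x}\Bigl[\prod_{i=1}^k
\Bigl(1+\frac{b_i-p}{q}\,\bs(\inner{\x}{\x_i})\Bigr)\Bigr].
\]
Write the square of this ratio using an independent copy $\y$ of $\x$, and average
first over the independent pairs $(\x_i,b_i)$, with $\bm b\sim\cQ_k$ independent
of all positions. Since $b_i-p$ has mean $0$ and variance $q$,
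\begin{equation}\label{eq:second}
\E[\cs{\cP_k}{\cQ_k}]
=\E\Bigl[\Bigl(1+\frac{\gamma(\x,\y)}{q}\Bigr)^k\Bigr]-1
=\sum_{m=1}^k\binom km\frac{\E[\gamma(\x,\y)^m]}{q^m}.
\end{equation}

Put $\delta\coloneqq2n\eps/q$. The term $m=1$ is
$k\nu/q\le n\eps^2/q\le\delta^2$.
For $m\ge2$, \eqref{eq:Z} and \eqref{eq:norms} give
$\E[\abs{\gamma(\x,\y)}^m]\le m!\,(2\eps)^m$, so the $m$th term is at most
$\delta^m$.
If $\delta\le1/2$, the sum is thus at most $3\delta^2$, and \eqref{eq:chain} with
Pinsker's inequality yields
\[
\TV(\cG(n,p,d,r),\cG(n,p))\le2\delta\sqrt n
=\frac{4\alpha}{q}\sqrt{\frac{n^3}{r^4d}}.
\]
If $\delta>1/2$, the same bound holds because it exceeds $1$.
This proves Theorem~\ref{th:main}(a).

\section{Detecting geometry using signed triangles and cherries}\label{se:pos}

We now assume \eqref{eq:A0} as well and prove Theorem~\ref{th:main}(b).
Write $\ba_{i,j}\coloneqq a_{i,j}-p$. To each triple of vertices we attach its
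signed triangle plus its three signed cherries, and we sum over triples:
\[
T_{\{i,j,k\}}\coloneqq\ba_{i,j}\ba_{i,k}\ba_{j,k}
+\ba_{i,j}\ba_{i,k}+\ba_{i,j}\ba_{j,k}+\ba_{i,k}\ba_{j,k},
\qquad
T\coloneqq\sum_{S\in\binom{[n]}{3}}T_S.
\]
The $4\binom n3$ monomials in $T$ use distinct nonempty sets of edges. Under
$\cG(n,p)$ they are therefore centered and orthogonal, so
\begin{equation}\label{eq:null}
\E_{\cG(n,p)}[T]=0\qquad\text{and}\qquad\Var_{\cG(n,p)}[T]\le n^3.
\end{equation}
All other moments of $T$ and $T_S$ below refer to $\cG(n,p,d,r)$.

\subsection{Estimating the mean}

By \eqref{eq:A0} and continuity,
$c\coloneqq\min\{f(t):\abs{t}\le6+\sqrt{2/q}\}$ is positive. It depends only on
$p$ and $F$.

\begin{lemma}\label{lm:mean}
For all $d\ge1$ and $r\ge1$,
\[
\E[T_{\{1,2,3\}}]\ge\frac{c^3}{4r^3\sqrt d}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:split}, the signed triangle has mean
\begin{equation}\label{eq:triangle}
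\E[\bs(Z)\gamma(\x,\y)]
=\E[\bs(Z)h(\x)h(\y)]+\bs(0)\E[Zw(\x,\y)]
+\underbrace{\E[Z(\sigma(Z)-\sigma(0))\,w(\x,\y)]}_{M}.
\end{equation}
The first term is at least $-(\E\abs{h(\x)})^2\ge-\nu$.
Taking expectations in \eqref{eq:split} gives $\E[Zw(\x,\y)]=\nu$, so the second
term is also at least $-\nu$.
Each of the three signed cherries has mean $\nu\ge0$. Consequently,
\[
\E[T_{\{1,2,3\}}]\ge M
=\E[Z(\sigma(Z)-\sigma(0))\,\sigma'(Z_1)\,\sigma'(Z_2)],
\]
where $Z_1\coloneqq\inner{\x}{\z}$ and $Z_2\coloneqq\inner{\y}{\tz}$ each have the
law of $Z$. Because $\sigma$ is increasing, the integrand is nonnegative, and we
may restrict it to the event
$B\coloneqq\{\abs{Z},\abs{Z_1},\abs{Z_2}\le6\sqrt d\}$.

To bound $\sigma'$ from below there, we bound the shift
$u\coloneqq\mu/(r\sqrt d)$. Let $\zeta\sim F$ be independent of $Z$, and put
$W\coloneqq Z/(r\sqrt d)-\zeta$. Then $\E[W^2]\le2$, and $\P(W\ge u)=p$ by the
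choice of $\mu$. Whatever the sign of $u$, we get
$\P(\abs{W}\ge\abs{u})\ge\min\{p,1-p\}\ge q$, so $u^2\le2/q$ by Chebyshev's
inequality. As $r\ge1$, it follows that $\sigma'\ge c/(r\sqrt d)$ on
$[-6\sqrt d,6\sqrt d]$. Hence
\[
M\ge\Bigl(\frac{c}{r\sqrt d}\Bigr)^3\E[Z^2\mathbf 1_B].
\]
Finally, $\mathbf 1_B\ge1-(Z^2+Z_1^2+Z_2^2)/(36d)$, so the Cauchy--Schwarz
inequality and \eqref{eq:Z} give
\[
\E[Z^2\mathbf 1_B]\ge d-\frac{3\E[Z^4]}{36d}\ge\frac d4.\qedhere
\]
\end{proof}

\subsection{Estimating the variance}

\begin{lemma}\label{lm:var}
We have $\Var[T]\le3n^3+9n^5\eps^2$.
\end{lemma}

\begin{proof}
Averaging over vertex $3$ and its two edges gives
\[
Y\coloneqq\E[T_{\{1,2,3\}}\mid\x_1,\x_2,a_{1,2}]
=(1+\ba_{1,2})\,\gamma(\x_1,\x_2)+\ba_{1,2}\,(h(\x_1)+h(\x_2)),
\]
so $\norm{Y}_2\le6\eps$ by \eqref{eq:norms}.
Let $S\ne S'$ be triples that intersect. Let $\cF$ be generated by the positions
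of their common vertices and, if there are two, by the edge indicator between
them. Given $\cF$, the variables $T_S$ and $T_{S'}$ are independent and
identically distributed. Thus
\[
\Cov(T_S,T_{S'})\le\E\bigl[\E[T_S\mid\cF]^2\bigr]\le\E[Y^2]\le36\eps^2.
\]
The middle step is an equality when $\abs{S\cap S'}=2$ and is Jensen's inequality
when $\abs{S\cap S'}=1$.
There are at most $n\binom n2^2\le n^5/4$ such ordered pairs.
Disjoint triples give independent variables. Since $\abs{T_S}\le4$, the pairs
with $S=S'$ contribute at most $16\binom n3\le3n^3$.
\end{proof}

\subsection{Concluding the proof}

We may assume $n\ge3$, since otherwise the bound is trivial for $C\ge2$.
Then $\binom n3\ge n^3/27$, and Lemma~\ref{lm:mean} gives
$\E[T]\ge\Delta\coloneqq c^3n^3/(108r^3\sqrt d)$.
Consider the test that reports geometry when $T\ge\Delta/2$. Chebyshev's
inequality, with \eqref{eq:null} and Lemma~\ref{lm:var}, bounds the sum of its two
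error probabilities and gives
\[
1-\TV(\cG(n,p,d,r),\cG(n,p))
\le\frac{4}{\Delta^2}\Bigl(4n^3+\frac{9\alpha^2n^5}{r^4d}\Bigr)
\le C\Bigl(\frac{r^6d}{n^3}+\frac{r^2}{n}\Bigr),
\]
where $C$ depends only on $c$ and $\alpha$.
Since $(r^2/n)^3\le r^6d/n^3$, the right side tends to $0$ whenever
$n^3/(r^6d)\to\infty$. This proves Theorem~\ref{th:main}(b).

\begin{remark}
The argument also shows that signed triangles alone detect geometry in both
regimes of~\cite{LR}. By \eqref{eq:triangle} and the bounds after it, a signed
triangle has mean at least
\[
M-2\nu\ge\frac{c^3}{4r^3\sqrt d}-\frac{2\alpha^2}{r^4d}
\ge\frac{c^3}{8r^3\sqrt d}
\qquad\text{whenever }r\sqrt d\ge\frac{16\alpha^2}{c^3}.
\]
The proof of Lemma~\ref{lm:var} applies with $Y=\ba_{1,2}\gamma(\x_1,\x_2)$.
So the cherries can be left out as soon as $r$ or $d$ exceeds a constant.
\end{remark}

\end{document}
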